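\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\HH{\mathbb H}
\newcommand\Div{\mathcal D}
\newcommand\eps{\varepsilon}
\newcommand\ind{\mathbf 1}
\newcommand\qed{\hfill$\square$}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{\bf On the converse of Fatou's theorem\\ for Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{By a theorem of Kolesnikov, every $G_{\delta\sigma}$ null subset
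of the circle is exactly the set where some bounded analytic function has no radial limit. We
show that, for Blaschke products, this fails for every $G_\delta$ set of second category: if the
set where an inner function has no radial limit is dense in an arc, it is not even of type
$F_{\sigma\delta}$. In the other direction, we extend Kolesnikov's theorem to functions which are
real on a given closed set, with a capacity in place of the Lebesgue measure. This characterizes
the exceptional sets of the inner functions none of whose radial cluster sets contains the whole
circle.}

\section{Introduction}

Call \emph{divergence set} of a bounded analytic function on the unit disk the set of points of
the circle at which it has no radial limit. This set is of type $G_{\delta\sigma}$, and it is null
by Fatou's theorem. N.~Lusin showed that it can contain any given null set. A.~Lohwater and
G.~Piranian \cite{LP} asked which sets occur exactly; they pointed out that no set of second
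category, defined without reference to function theory, was known to occur. S.~Kolesnikov
\cite{Kol} gave the answer: every $G_{\delta\sigma}$ null set is a divergence set (see also
\cite{Gva} and \cite{Dan}). The heart of his theorem is the case of $G_\delta$ sets.

Much less is known if the function has to be a Blaschke product. C.~Belna, P.~Colwell and
G.~Piranian \cite{BCP} prescribed the radial cluster sets at countably many points, with no control
elsewhere. R.~Berman \cite{Ber} and A.~Nicolau \cite{Nic} prescribed radial limits on certain null
sets. With these results, A.~Danielyan and S.~Pasias \cite{DP} proved that every closed null set is
the divergence set of a Blaschke product, and S.~Pasias \cite{Pas} extended this to the
$G_{\delta\sigma}$ sets whose closure is null. As far as we know, this is the best result to date,
and the question of Lohwater and Piranian on sets of second category has remained open for
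Blaschke products. The paper is organized as follows.
\smallskip

By Collingwood's maximality theorem (see \cite{CL}), if the divergence set of an inner function is
dense in an arc, it is residual in that arc. The dense $G_\delta$ null sets are thus the natural
candidates. In Section~\ref{second}, we prove that \emph{none of them occurs}: a divergence set of
an inner function which is dense in an arc is never of type $F_{\sigma\delta}$. This determines the
exact Borel class of all the divergence sets of second category.
\smallskip

In Section~\ref{real}, we attach two capacities to each closed subset $F$ of the circle. We show
that they describe the divergence sets of the bounded analytic functions with nonnegative
imaginary part which are real on $F$. Kolesnikov's theorem is the case $F=\emptyset$.
\smallskip

In Section~\ref{prescribed}, we deduce a necessary and sufficient condition for an arbitrary set to
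be the divergence set of an inner function none of whose radial cluster sets contains the circle.
For subsets of $F_\sigma$ null sets, the restriction on cluster sets can be dropped, so that
Pasias's theorem is contained in ours. We also show that arcs are the only obstruction for a closed
set to have a dense $G_\delta$ subset which is the divergence set of a Blaschke product. We do not
obtain a single criterion covering all sets; what is left is stated in the last remark.

\section{Notation}

We write $\D$ for the open unit disk, $\T$ for the unit circle, $m$ for the normalized Lebesgue
measure on $\T$, $\HH$ for the upper half-plane, and $\N=\{1,2,\dots\}$. For $K\subseteq\T$, we set
$\widehat K=\{r\zeta\,;\ \zeta\in K,\ 0\le r\le1\}$. A \emph{portion} of a closed set is the closure
of a nonempty relatively open subset. Blaschke products may carry a unimodular constant factor.

If $f$ is continuous on $\D$ and $\zeta\in\T$, we set
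\[
Mf(\zeta)=\sup_{0\le r<1}|f(r\zeta)|,\qquad
\osc f(\zeta)=\limsup_{r,r'\to1}|f(r\zeta)-f(r'\zeta)|,
\]
and $\Div(f)=\{\osc f>0\}$. The function $Mf$ is lower semicontinuous, and the divergence set
$\Div(f)$ is of type $G_{\delta\sigma}$. Boundary values are denoted by $f^*$.

For a real $u\in L^1(\T)$, we put
\[
Su(z)=\int_\T\frac{\xi+z}{\xi-z}\,u(\xi)\,dm(\xi),\qquad Pu=\Re Su .
\]
If $f\in H^1$, then $f=\Re f(0)+iS(\Im f^*)$. We denote by $\mathcal W$ the set of nonnegative
$C^\infty$ functions $w\not\equiv0$ on $\T$, and by $\tilde w$ the conjugate function, so that
$(Sw)^*=w+i\tilde w$. The mean value property of $f\,Sw$ gives, for $f\in H^1$ and
$w\in\mathcal W$:
\begin{equation}\label{mean}
\int_\T(\Re f^*)\,w\,dm=\Re f(0)\int_\T w\,dm+\int_\T(\Im f^*)\,\tilde w\,dm .
\end{equation}
The standard facts on Hardy spaces and maximal functions that we use are in \cite{Gar}.

\section{Divergence sets of second category}\label{second}

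S.~Rohde \cite{Roh} showed that an inner function of the little Bloch space, other than a finite
Blaschke product, has many radii along which it tends to a prescribed value. We shall also steer a
radius, but for an arbitrary inner function, and by keeping its values close to the circle.

\begin{theorem}\label{main}
Let $\Theta$ be an inner function, and assume that there is an open arc at no point of which
$\Theta$ extends analytically. Then there is a continuous map $\xi\colon\N^\N\to\T$ such that
$\Theta$ has a radial limit at $\xi(\sigma)$ if and only if $\sigma_k\to\infty$. In particular,
$\Div(\Theta)$ is not of type $F_{\sigma\delta}$.
\end{theorem}

\begin{corollary}\label{nodense}
If the divergence set of an inner function is of type $F_{\sigma\delta}$, it is nowhere dense. In
particular, no $G_\delta$ set of second category is the divergence set of a Blaschke product.
\end{corollary}

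\noindent{\bf Proof.} If $\Div(\Theta)$ is dense in an open arc, $\Theta$ extends analytically at no
point of that arc, and Theorem~\ref{main} applies. \qed
\medskip

For instance, there is a bounded analytic function whose radial limit at $e^{2\pi ix}$ fails to
exist exactly when $x$ is a Liouville number, but there is no such inner function.
\medskip

\noindent{\bf Proof of Theorem~\ref{main}.} The last assertion follows from the first one, because
$\{\sigma\in\N^\N\,;\ \sigma_k\to\infty\}$ is not of type $G_{\delta\sigma}$ (\cite{Kec}, \S\,23.A).

We work with $\theta(z)=\Theta(e^{iz})$, $z\in\HH$, so that radii become vertical lines. The next
lemma, whose proof is postponed, says that one can always make a small move in a chosen direction
with no large oscillation on the way.

\begin{lemma}\label{step}
There is an absolute constant $K\ge8$ with the following property. Let $H\colon\HH\to\HH$ be
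analytic, with real boundary values almost everywhere, and let $0<b-a\le h$. Assume that
$|H|\le\eps$ on the segments $a+i(0,h]$ and $b+i(0,h]$, and that $H$ is unbounded on
$(a,b)\times(0,h]$. Then, for each $s=\pm1$, there is a set of positive measure of points
$x\in(a,b)$ at which $H$ has a real vertical limit $H^*(x)$, and
\[
s\,H^*(x)\ge\eps,\qquad |H(x+iy)|\le K\eps\quad\text{for }0<y\le h .
\]
\end{lemma}

Fix a bounded open interval $I_0$ at no point of which $\theta$ extends analytically. A \emph{box}
is a triple $(I,h,\alpha)$, where $I=[a,b]\subseteq I_0$, $0<b-a\le h\le 1$ and $|\alpha|=1$. It is
\emph{$\eps$-flat} if $|\theta-\alpha|\le\eps$ on the two vertical sides and on the top side of
$I\times(0,h]$.
\smallskip

1) \emph{Let $Z\subseteq I_0$ be an uncountable set on which $\theta$ has unimodular vertical
limits, and let $\eps>0$. For every small enough $h$, there are $\eps$-flat boxes
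$([a,b],h,\theta^*(a))$ with $a,b\in Z$ and $b-a$ arbitrarily small.}

Indeed, there are $h_0>0$ and an uncountable $Z'\subseteq Z$ such that
$|\theta(x+iy)-\theta^*(x)|\le\eps/4$ for $x\in Z'$ and $0<y\le h_0$. Given $h\le h_0$, take $a<b$ in
$Z'$ so close that $|\theta(x+ih)-\theta(a+ih)|\le\eps/4$ for $a\le x\le b$. Then
$|\theta^*(b)-\theta^*(a)|\le3\eps/4$, and the box is $\eps$-flat.
\smallskip

2) \emph{Let $(I,h,\alpha)$ be $\eps$-flat, with $\eps\le1/K$. For every $s=\pm1$ and $\eps'>0$,
there is an $\eps'$-flat box $(I',h',\alpha')$ with $I'\subseteq I$, $h'\le h/2$, and}
\begin{equation}\label{move}
\alpha'=\alpha e^{ist},\quad \eps\le t\le2K\eps,\qquad
|\theta-\alpha|\le3K\eps\quad\text{on }I'\times[h',h].
\end{equation}

To see this, put $H=i(\alpha-\theta)/(\alpha+\theta)$. This function maps $\HH$ into $\HH$, it is
real almost everywhere on $\R$, and $|H|\le\eps$ on the vertical sides of the box. If it were bounded
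on $I\times(0,h]$, it would extend across the interior of $I$ by reflection, and so would
$\theta=\alpha(i-H)/(i+H)$. Hence Lemma~\ref{step} applies; let $Z$ be the set it provides. We have
$|\theta-\alpha|\le2|H|$, and $H=\tan(t/2)$ when $\theta=\alpha e^{it}$. Therefore, for $x\in Z$,
$|\theta(x+iy)-\alpha|\le2K\eps$ for $0<y\le h$, and $\theta^*(x)=\alpha e^{ist}$ with
$\eps\le2\arctan\eps\le t\le2K\eps$. We now apply 1) to $Z$ and $\eps'$, with some $h'\le h/2$. The last
inequality in \eqref{move} holds as soon as $I'$ is short enough, by uniform continuity of $\theta$
on $I\times[h',h]$.
\smallskip

3) For $\sigma\in\N^\N$, put $\eps_k=2^{-\sigma_k}/K$. We define boxes $(I_k,h_k,\alpha_k)$, $k\ge1$,
such that the $k$-th one is $\min(\eps_k,1/k)$-flat and depends only on $\sigma_1,\dots,\sigma_k$. The
first one is given by 1), and we set $T_1=0$. Suppose that the $k$-th box and $T_k$ are defined. Let
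$s_k=-1$ if $T_k>0$, and $s_k=1$ otherwise. We get the next box from 2), with $\eps=\eps_k$ and
$s=s_k$. Thus $\alpha_{k+1}=\alpha_ke^{is_kt_k}$, with $\eps_k\le t_k\le2K\eps_k\le1$, and we set
$T_{k+1}=T_k+s_kt_k$. Then $\alpha_k=\alpha_1e^{iT_k}$.

The intervals $I_k$ decrease and have length at most $2^{1-k}$. Their common point $x=x(\sigma)$ is
a continuous function of $\sigma$; we put $\xi(\sigma)=e^{ix(\sigma)}$.

Assume that $\sigma_k\to\infty$, so that $t_k\to0$. By the choice of the signs,
$|T_{k+1}|\le\max(|T_k|,t_k)$ for all $k$, and $|T_{k+1}|\le t_k$ when $s_{k+1}\ne s_k$. If $s_k$ changes
infinitely often, $T_k$ therefore tends to $0$. Otherwise $T_k$ is bounded and eventually monotone. In
both cases $\alpha_k$ converges. Since $|\theta(x+iy)-\alpha_k|\le3K\eps_k$ for $h_{k+1}\le y\le h_k$,
$\theta$ has a vertical limit at $x$.

Assume now that $\sigma_k$ does not tend to infinity. Then $|\alpha_{k+1}-\alpha_k|\ge\eps_k/2$ does not
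tend to $0$, whereas $|\theta(x+ih_k)-\alpha_k|\le1/k$. Hence $\theta$ has no vertical limit at $x$.
\qed
\medskip

\noindent{\bf Proof of Lemma~\ref{step}.} We may assume that $a=-1$, $b=1$ and $h\ge2$. Put
$G=H/(8\eps)$ and
\[
\Delta=\{x+iy\,;\ 0<y<(1-|x|)/2\}.
\]
By the Schwarz--Pick lemma, $y\,|H'(x+iy)|\le|H(x+iy)|$. Integrating along horizontal segments, we get
$|H|\le e^2\eps$, and so $|G|<1$, on $\big([-1,1]\times(0,h]\big)\setminus\Delta$. In particular, $G$ is
unbounded on $\Delta$.

The function $\varphi(z)=2z/(1+z^2)$ is univalent in $\D$. It maps $\D\cap\HH$ onto $\HH$, and
$(-1,1)$ onto itself. Let $\Gamma=G\circ\varphi^{-1}\colon\HH\to\HH$. Then $\Gamma$ is unbounded, it has real
nontangential limits almost everywhere on $(-1,1)$, and $|\Gamma|<1$ outside the bounded set
$\varphi(\Delta)$, whose closure meets $\R$ in $[-1,1]$.

Let $N>4$, to be chosen later, and put
\[
L_1=s\,[3,4],\qquad L_2=\{t\in\R\,;\ |t|>N\},\qquad \lambda=(N-3)/98 .
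\]
Let $\omega_j$ be the harmonic measure of $L_j$ in $\HH$. For $z=x+iy\in\HH$ with $|z|\le3$:
\begin{equation}\label{compare}
\omega_1(z)\ge\frac{y}{49\pi}=\lambda\,\frac{2y}{\pi(N-3)}\ge\lambda\,\omega_2(z).
\end{equation}
The map $J(w)=w+1/w$ sends $\HH\setminus\overline\D$ onto $\HH$, and the upper unit semicircle onto
$[-2,2]$. For $w\in\HH$, define $\Phi_j(w)=\omega_j(J(w))$ if $|w|>1$, and $\Phi_j(w)=0$ otherwise. The
functions $\Phi_2$ and $\Phi_1-\lambda\Phi_2$ are bounded and continuous on $\HH$, and harmonic off the
semicircle. They vanish on the semicircle and, by \eqref{compare}, they are nonnegative near it. Hence
they are subharmonic.

Let $A_j$ be the set of $t\in(-1,1)$ such that $\Gamma^*(t)$ is real, $|\Gamma^*(t)|>1$ and
$J(\Gamma^*(t))\in L_j$. Since $\Gamma^*$ takes a given value only on a null set, $\Phi_j\circ\Gamma$ has
boundary values $\ind_{A_j}$ almost everywhere on $\R$. So, if $U_j$ is the Poisson integral of
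$\ind_{A_j}$ in $\HH$:
\[
\Phi_2\circ\Gamma\le U_2,\qquad (\Phi_1-\lambda\Phi_2)\circ\Gamma\le U_1-\lambda U_2 .
\]
The left-hand side of the second inequality vanishes at $iy$ for large $y$. Multiplying by $\pi y$ and
letting $y\to\infty$, we obtain the following inequality between lengths:
\begin{equation}\label{lengths}
|A_1|\ge\lambda\,|A_2| .
\end{equation}
If $|\Gamma(z)|>N+1$, then $|J(\Gamma(z))|>N$, and so $U_2(z)\ge\Phi_2(\Gamma(z))>1/2$. Since $\Gamma$ is
unbounded, it follows that $|A_2|>0$.

Let $Y$ be the set of $x\in(-1,1)$ such that $|G(x+iy)|>N+1$ for some $y\in(0,h]$. Such a point
$z=x+iy$ is in $\Delta$. By Koebe's distortion theorem, $|\varphi(z)-\varphi(x)|\le C\,y\,|\varphi'(z)|$,
with $C$ absolute. The disk of center $z$ and radius $y$ lies in $\D\cap\HH$, so
$\Im\varphi(z)\ge y\,|\varphi'(z)|/4$ by the one-quarter theorem. Thus $\varphi(z)$ is in a cone of fixed
aperture with vertex $\varphi(x)$, and $U_2(\varphi(z))>1/2$. The weak type inequality for the nontangential
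maximal function gives $|\varphi(Y)|\le C'|A_2|$, where $C'$ is absolute.

We choose $N$ so that $\lambda>C'$. By \eqref{lengths}, $A_1\setminus\varphi(Y)$ has positive measure. On its
preimage by $\varphi$ we have $sG^*>1$, and $|G(x+iy)|\le N+1$ for $0<y\le h$. This proves the lemma, with
$K=8(N+1)$. \qed

\section{Functions which are real on a closed set}\label{real}

The functions used to prove Kolesnikov's theorem have no constraint on their boundary values. To build
Blaschke products, we need to keep these values real on a large set. For a closed set $F\subseteq\T$,
let $\mathcal H(F)$ be the set of $g\in H^\infty$ such that $\Im g\ge0$ in $\D$ and $\Im g^*=0$ almost
everywhere on $F$. For $s=\pm1$, $w\in\mathcal W$ and $A\subseteq\T$, we put:
\[
p_F^s(w)=\int_\T w\,dm+\int_{\T\setminus F}(s\tilde w)^+\,dm,\qquad
\gamma_F^s(A)=\inf_{\substack{O\supseteq A\\ O\text{ open}}}\ \sup_{w\in\mathcal W}\
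\frac{\int_Ow\,dm}{p_F^s(w)}\,.
\]
The capacity $\gamma_F^s$ is countably subadditive, it increases with $A$ and with $F$, and it dominates
the outer Lebesgue measure (take $w=1$).

\begin{theorem}\label{relative}
Let $F\subseteq\T$ be closed.

$(a)$ If $g\in\mathcal H(F)$, then $\gamma_F^s(\Div(g))=0$ for $s=\pm1$.

$(b)$ Conversely, let $A$ be a $G_{\delta\sigma}$ set with $\gamma_F^s(A)=0$ for $s=\pm1$, and let
$K\subseteq\T\setminus A$ be closed. Then $A=\Div(g)$ for some $g\in\mathcal H(F\cup K)$.
\end{theorem}

\begin{corollary}\label{nullclosed}
If $F$ and $A$ are null sets, $F$ being closed, then $\gamma_F^s(A)=0$ for $s=\pm1$.
\end{corollary}

\noindent{\bf Proof.} By Lusin's theorem, $A\subseteq\Div(g)$ for some $g\in H^\infty$, and
$g+i\|g\|_\infty\in\mathcal H(F)$. \qed
\medskip

For a single point, the capacity measures the size of $\T\setminus F$ on one side of that point.

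\begin{proposition}\label{point}
One has $\gamma_F^s(\{\zeta\})=0$ if and only if
\begin{equation}\label{dini}
\int_0^\pi\ind_{\T\setminus F}(\zeta e^{ist})\,\frac{dt}{t}=\infty .
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Let $w_r$ be the Poisson kernel of the point $r\zeta$. For $0<t<\pi$, we have
$s\tilde w_r(\zeta e^{ist})\le\cot(t/2)$ and $s\tilde w_r(\zeta e^{-ist})\le0$. If the integral is finite,
$p_F^s(w_r)$ is therefore bounded, and $\gamma_F^s(\{\zeta\})>0$.

If it is infinite, let $v$ be the indicator function of $\{\zeta e^{ist}\,;\ \delta<t<\pi\}\setminus F$, and
$f_0=isSv$. Given $L$, we have $\Re f_0>L$ near $\zeta$ if $\delta$ is small enough. The function
$f=\log(1+e^{f_0})$ satisfies $\Re f\ge(\Re f_0)^+$, $\Re f(0)\le1$ and $0\le s\Im f\le Pv$. By \eqref{mean},
$\int(\Re f^*)\,w\,dm\le p_F^s(w)$ for all $w\in\mathcal W$. Hence $\gamma_F^s(\{\zeta\})\le1/L$. \qed
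\medskip

Both parts of Theorem~\ref{relative} rest on the next inequality. It is in the spirit of
A.~Poltoratski's theorem on normalized Cauchy transforms \cite{Pol}.

\begin{lemma}\label{weak}
Let $g\in H^\infty$ with $|g|\le1$, $w\in\mathcal W$ and $\eps>0$. Then:
\[
\int_{\{Mg>\eps\}}w\,dm\le\frac8{\eps^2}\int_\T\big(|g^*|\,w+|\tilde w\Im g^*|\big)\,dm .
\]
\end{lemma}

\noindent{\bf Proof.} Let $u$ be the integrand on the right. For $k=1,2$, the boundary values of
$\Re(g^kSw)$ are at most $ku$ in modulus, so $|\Re(g^kSw)|\le k\,Pu$. Multiply the identity
$|g|^2=2(\Re g)\,g-g^2$ by $Sw$ and take real parts; this gives $|g|^2Pw\le4Pu$.

The Poisson kernel of $r\zeta$ is a superposition of indicator functions of open arcs centered at
$\zeta$, and of $\ind_\T$. So, if $Mg(\zeta)>\eps$, one of these sets $I$ satisfies
$\eps^2\int_Iw\,dm<4\int_Iu\,dm$. Every compact subset of $\{Mg>\eps\}$ is covered by finitely many such sets,
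with overlap at most $2$. The lemma follows. \qed
\medskip

\noindent{\bf Proof of Theorem~\ref{relative} $(a)$.} We may assume that $|g|\le1$. Let $v=\Im g^*$. It is
enough to treat the null set $A=\{\osc g>4\eps\}$, for a fixed $\eps>0$.

We first construct open sets $\T=O_1\supseteq O_2\supseteq\cdots\supseteq A$ such that, with
$v_j=v\ind_{O_j\setminus O_{j+1}}$:
\begin{equation}\label{layers}
M(Sv_j)>\eps\quad\text{on }A .
\end{equation}
Given $O_j$, put $f=S(v\ind_{O_j})$. Since $g-if$ is analytic across $O_j$, the open set $G=\{Mf>2\eps\}$
contains $A$. Write $G$ as a locally finite union of closed arcs $I_l$ such that $|f|>2\eps$ on $r_lI_l$ for
some $r_l<1$. The closure $X$ of $\bigcup_lr_lI_l$ does not meet $G$. As $A$ is null, there is an open set
$O_{j+1}$ with $A\subseteq O_{j+1}\subseteq O_j\cap G$ and
$\int_{O_{j+1}}\dist(\xi,X)^{-1}dm(\xi)\le\eps/2$. Then $|S(v\ind_{O_{j+1}})|\le\eps$ on $X\cap\D$, which gives
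\eqref{layers}.

Now let $w\in\mathcal W$ with $p_F^s(w)\le1$. By \eqref{mean}, $|\int v\tilde w\,dm|\le2$. Since
$|\tilde w|=2(s\tilde w)^+-s\tilde w$ and $v=0$ on $F$, we get:
\begin{equation}\label{twosided}
\int_\T v\,|\tilde w|\,dm\le4 .
\end{equation}
On the strip $0\le\Im t\le1$, the function $\Lambda(t)=t^2/(t^2+4)$ satisfies $|\Lambda|\le1$ and
$|\Lambda'|\le2$, and it is nonnegative on $\R$. Hence $g_j=\Lambda(iSv_j)$ satisfies
\[
|\Im g_j^*|\le2v_j,\qquad |g_j^*|\le\Re g_j^*+4v_j,\qquad |g_j(0)|\le2\int_\T v_j\,dm .
\]
Using \eqref{mean}, then $\sum_jv_j\le v\le1$ and \eqref{twosided}, we obtain:
\[
\sum_j\int_\T\big(|g_j^*|\,w+|\tilde w\Im g_j^*|\big)\,dm
\le\sum_j\int_\T v_j\,(2+4w+4|\tilde w|)\,dm\le22 .
\]
Let $\eps'=\eps^2/(\eps^2+4)$. By \eqref{layers}, the open set $\Omega_n=\bigcap_{j\le n}\{Mg_j>\eps'\}$ contains
$A$, and it does not depend on $w$. Lemma~\ref{weak} gives $n\int_{\Omega_n}w\,dm\le176/\eps'^2$. Letting
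$n\to\infty$, we get $\gamma_F^s(A)=0$. \qed
\medskip

For the converse, let $\mathcal C^s$ be the cone of analytic functions $f$ on $\D$ such that $\Re f\ge0$,
$s\Im f$ is nonnegative and bounded, and $\Im f^*=0$ almost everywhere on $F$. We put
$\|f\|=\max(\Re f(0),\sup|\Im f|)$. One has $\mathcal C^s\subseteq H^2$, and every series of $\mathcal C^s$ with
$\sum\|f_j\|<\infty$ converges locally uniformly to an element of $\mathcal C^s$. The main step is the
construction of a function which is infinite on a given set and behaves well on \emph{every} radius.

\begin{proposition}\label{absorb}
Let $\gamma_F^s(A)=0$, let $X\subseteq\overline\D$ be a compact set disjoint from $A$, and let $\eta>0$. There is
$h\in\mathcal C^s$ such that:

$(i)$ on every radius, either $h$ has a finite limit, or $\Re h\to\infty$;

$(ii)$ $\Re h(z)\to\infty$ as $z\to\zeta$, $z\in\D$, for every $\zeta\in A$;

$(iii)$ $|h|\le\eta$ on $X\cap\D$, and $\Im h^*=0$ almost everywhere on $X\cap\T$.
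\end{proposition}

We shall need two lemmas.

\begin{lemma}\label{maximal}
For $f\in\mathcal C^s$ and $w\in\mathcal W$, one has $\int_\T(Mf)\,w\,dm\le400\,\|f\|\,p_F^s(w)$.
\end{lemma}

\noindent{\bf Proof.} Assume that $\|f\|\le1$, and put $g_j=1/(1+e^{j-f})$ for $j\ge1$. Since $|\Im f|\le1$, we have
$|1+e^{j-f}|\ge\max(1,|e^{j-f}|)$ and $|\arg g_j|\le1$. It follows that
\[
|g_j|\le\min(1,2\Re g_j),\qquad |g_j(0)|\le e^{1-j},\qquad
0\le s\Im g_j\le|\Im f|\,e^{-|j-\Re f|}.
\]
By \eqref{mean}:
\[
\int_\T\big(|g_j^*|\,w+|\tilde w\Im g_j^*|\big)\,dm
\le2e^{1-j}\int_\T w\,dm+4\int_{\T\setminus F}e^{-|j-\Re f^*|}\,(s\tilde w)^+\,dm .
\]
The sum over $j$ of the right-hand sides is at most $12\,p_F^s(w)$. Moreover, $|g_j|>1/2$ where $\Re f>j$, so
that $Mf\le2+\sum_j\ind_{\{Mg_j>1/2\}}$. We conclude with Lemma~\ref{weak}. \qed

\begin{lemma}\label{dual}
Let $\Phi\ge0$ be a measurable function on $\T$ such that $\int_\T\Phi w\,dm\le\delta\,p_F^s(w)$ for all
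$w\in\mathcal W$. Then there is $f\in\mathcal C^s$ with $\|f\|\le\delta$ and $\Re f\ge P\Phi$.
\end{lemma}

\noindent{\bf Proof.} The set $\mathcal V$ of functions $v$ with $0\le v\le\delta\ind_{\T\setminus F}$ is convex and
weakly compact in $L^2$. The function
\[
L(v,w)=\int_\T(\delta w+sv\tilde w-\Phi w)\,dm
\]
is affine in each variable and weakly continuous in $v$. By hypothesis, $\max_{v\in\mathcal V}L(v,w)\ge0$ for each
$w\in\mathcal W$. The minimax theorem \cite{Fan} gives one $v\in\mathcal V$ with $L(v,w)\ge0$ for all $w\in\mathcal W$.
By \eqref{mean}, this means that $f=\delta+isSv$ satisfies $\Re f^*\ge\Phi$ almost everywhere. \qed
\medskip

\noindent{\bf Proof of Proposition~\ref{absorb}.} 1) We first get $(i)$ and $(ii)$, by a variant of Rubio de
Francia's iteration \cite{RdF}. We construct $f_j\in\mathcal C^s$ with $\|f_j\|\le2^{-j}$, starting from $f_0=0$.
Put $A_0=A$, and $A_j=\Div\big(f_j/(1+f_j)\big)$ for $j\ge1$. Since $sf_j/(1+f_j)\in\mathcal H(F)$, part $(a)$ of the
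theorem gives $\gamma_F^s(A_j)=0$. Choose open sets $O_{j,k}\supseteq A_j$ with
$\sum_k\gamma_F^s(O_{j,k})\le2^{-j-2}$. By Lemmas~\ref{maximal} and \ref{dual}, there is $f_{j+1}\in\mathcal C^s$ with
$\|f_{j+1}\|\le2^{-j-1}$ and
\begin{equation}\label{iteration}
\Re f_{j+1}\ge\frac1{1600}\,P(Mf_j)+\sum_kP\ind_{O_{j,k}} .
\end{equation}
Let $f=\sum_jf_j$. Then $f\in\mathcal C^s$, $\|f\|\le1$, and $\Re f(z)\to\infty$ as $z$ tends to any point of
$\bigcup_jA_j$.

Suppose that $\ell=\liminf_{r\to1}\Re f(r\zeta)$ is finite. By subharmonicity,
$|f_j(tz)|\le P(Mf_j)(z)$ for $0\le t<1$ and $z\in\D$. So \eqref{iteration} gives
$\sum_j\sup_{t<r}|f_j(t\zeta)|\le1600\,\Re f(r\zeta)$, and hence $\sum_jMf_j(\zeta)\le1600\,\ell$. The series defining
$f$ thus converges uniformly on the radius. Each $f_j$ is bounded there and $\zeta\notin A_j$, so each $f_j$ has a
finite limit at $\zeta$, and so has $f$.
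\smallskip

2) We now localize, in the manner of Vitushkin. We may assume that $0\in X$. Let $\chi(z)=\dist(z,X)$ for
$z\in\overline\D$, and $v=\Im f^*$. Then $iS(\chi v)=\chi f+q$, where
\[
q(z)=-\chi(z)\Re f(0)+i\int_\T\frac{\xi+z}{\xi-z}\,\big(\chi(\xi)-\chi(z)\big)\,v(\xi)\,dm(\xi).
\]
The integrand is bounded by $2$, so $q$ is continuous on $\overline\D$ and $|q|\le3$. The function
\[
h=\frac\eta6\,\big(3+iS(\chi v)\big)=\frac\eta6\,(3+q+\chi f)
\]
is in $\mathcal C^s$ and satisfies $(ii)$, $(iii)$, and $(i)$ at the points where $\chi>0$. If $\zeta\in X\cap\T$, then
$|\chi(r\zeta)f(r\zeta)|\le(1-r)|f(r\zeta)|$, which tends to $0$ because $f\in H^2$. So $(i)$ holds there too. \qed
\medskip

\begin{lemma}\label{staircase}
Let $A$ be a $G_\delta$ set, $K\subseteq\T\setminus A$ a closed set, and $(s_n)_{n\ge1}$ a sequence of signs with
$\gamma_F^{s_n}(A)=0$ for all $n$. Put $\Sigma_n=s_1+\dots+s_n$. There is an analytic function $g$ on $\D$ such that:

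$(i)$ $0\le\Im g\le2$, $\Im g^*=0$ almost everywhere on $F\cup K$, and $|g|\le2+\sup_n|\Sigma_n|$;

$(ii)$ $g$ has a finite radial limit at each point of $\T\setminus A$;

$(iii)$ each radius ending at $\zeta\in A$ contains points $z_n\to\zeta$ with $|g(z_n)-\Sigma_n|\le1/8$.
\end{lemma}

\noindent{\bf Proof.} Write $\T\setminus A=\bigcup_nK_n$, with $K_n$ closed and $K_1=K$, and let $\eta_n=2^{-n-3}$. We define
increasing compact sets $X_n\subseteq\overline\D\setminus A$, with $X_n\supseteq\widehat K_n\cup\{|z|\le1-1/n\}$. Given $X_n$,
let $h_n\in\mathcal C^{s_n}$ be provided by Proposition~\ref{absorb} for $X_n$ and $\eta_n$, and put $u_n=h_n/(1+h_n)$.
Then $|u_n|\le1$, $s_nu_n\in\mathcal H(F\cup K)$, $u_n$ has radial limits everywhere, and $|u_n|\le\eta_n$ on $X_n\cap\D$.
Since $u_n(z)\to1$ as $z$ tends to any point of $A$, we can choose $X_{n+1}$ so that $|u_n-1|\le\eta_n$ on
$\D\setminus X_{n+1}$.

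Let $g=\sum_ns_nu_n$. If $n$ is the first index such that $z\in X_n$, then $|u_j(z)|\le\eta_j$ for $j\ge n$, and
$|u_j(z)-1|\le\eta_j$ for $j\le n-2$. So the partial sums satisfy the bounds in $(i)$. Their imaginary parts are then
at most $2P\ind_{\T\setminus(F\cup K)}$, and $(i)$ follows. A radius ending outside $A$ lies in some $X_n$, and the series
converges uniformly on it; this gives $(ii)$. If $\zeta\in A$, let $z_n$ be the last point of the radius which belongs to
$X_{n+1}$. Then $|u_j(z_n)|\le\eta_j$ for $j>n$ and, by continuity, $|u_j(z_n)-1|\le\eta_j$ for $j\le n$. This gives $(iii)$.
\qed
\medskip

\noindent{\bf Proof of Theorem~\ref{relative} $(b)$.} Write $A=\bigcup_kA_k$, with $A_k$ of type $G_\delta$.
Lemma~\ref{staircase}, with $s_n=(-1)^{n+1}$, gives $g_k\in\mathcal H(F\cup K)$ with $|g_k|\le3$, $\osc g_k=0$ outside $A_k$,
and $\osc g_k\ge3/4$ on $A_k$. The function $g=\sum_k10^{-k}g_k$ is in $\mathcal H(F\cup K)$ and has radial limits outside
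$A$. If $k$ is the first index such that $\zeta\in A_k$, then $\osc g(\zeta)\ge10^{-k}(3/4-6/9)>0$. \qed

\section{Blaschke products with a prescribed divergence set}\label{prescribed}

We say that $E\subseteq\T$ is \emph{negligible on} the closed set $F$ if $\gamma_F^s(E\cap F)=0$ for $s=\pm1$. This property
passes to the closed subsets of $F$.

\begin{theorem}\label{criterion}
For every set $E\subseteq\T$, the following are equivalent:

$(a)$ $E=\Div(\Theta)$ for an inner function $\Theta$ none of whose radial cluster sets contains $\T$;

$(b)$ for every $\eps>0$, $E=\Div(B)$ for a Blaschke product $B$ with $\osc B\le\eps$ everywhere;

$(c)$ $E$ is of type $G_{\delta\sigma}$, and $\T$ is a countable union of closed sets on which $E$ is negligible;

$(d)$ $E$ is of type $G_{\delta\sigma}$, and every nonempty closed set has a portion on which $E$ is negligible.

\noindent If $E$ is contained in an $F_\sigma$ null set, they are also equivalent to:

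$(e)$ $E=\Div(\Theta)$ for some inner function $\Theta$.
\end{theorem}

If $\overline E$ is null, then $\T$ is the union of $\overline E$ and of countably many closed arcs which do not meet $E$. So,
by Corollary~\ref{nullclosed}, Theorem~\ref{criterion} contains Pasias's theorem.

Our last result shows that the phenomenon of Section~\ref{second} cannot occur on all the dense $G_\delta$ subsets of a
Cantor set, whatever its measure.

\begin{theorem}\label{cantor}
A nonempty closed set $F\subseteq\T$ has a dense $G_\delta$ subset which is the divergence set of a Blaschke product if and
only if $F$ contains no arc.
\end{theorem}

Both theorems use the following form of the classical approximation by Blaschke products. We multiply finite blocks whose
zeros are equidistributed along arcs of circles; blocks of this kind, on full circles, are used in \cite{LLQR}, \S\,3.

\begin{lemma}\label{discrete}
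Let $K\subseteq\T$ be closed, and let $g$ be analytic on $\D$, with $\Im g$ nonnegative and bounded, and $\Im g^*=0$ almost
everywhere on $K$. Let $X\subseteq\overline\D$ be compact, with $0\in X$ and $X\cap\T\subseteq K$, and let $\eta>0$. There are a
Blaschke product $B$, analytic across $\T\setminus K$, and a continuous function $q$ on $X$, such that $|q|\le\eta$ and
$B=e^{ig+q}$ on $X\cap\D$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{criterion}.} Let $\Theta$ be inner. For $n\ge1$ and an open arc $J$ of length less than
$\pi$, with endpoints at roots of unity, consider the closed set
\[
F_{J,n}=\{\zeta\in\T\,;\ \dist(\Theta(r\zeta),J)\ge1/n\ \text{ for }1-1/n\le r<1\}.
\]
Let $\psi$ map $\D$ conformally onto $\D\cap\HH$, and $\T\setminus J$ onto $[-1,1]$. It is a homeomorphism of the closures, so
$\Div(\psi\circ\Theta)=\Div(\Theta)$. Moreover $\psi\circ\Theta\in\mathcal H(F_{J,n})$. By Theorem~\ref{relative}, $\Div(\Theta)$ is
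negligible on $F_{J,n}$. These countably many sets cover all the points where the radial cluster set does not contain $\T$.
This proves that $(a)$ implies $(c)$. They cover in particular $\T\setminus\Div(\Theta)$. If $\Div(\Theta)$ is covered by
countably many closed null sets, we add these sets to the family, by Corollary~\ref{nullclosed}; so $(e)$ implies $(c)$ in that
case. It is clear that $(b)$ implies $(a)$ and $(e)$.

By Baire's theorem, $(c)$ implies $(d)$. Conversely, assume $(d)$. Let $U$ be the union of the open arcs which can be covered by
countably many closed sets on which $E$ is negligible. Then $U$ can be so covered. If $F=\T\setminus U$ were not empty, $E$ would
be negligible on a portion $\overline{F\cap I}$, where $I$ is an open arc meeting $F$. But then $I\subseteq U$, a contradiction.

It remains to see that $(c)$ implies $(b)$. Let $\T=\bigcup_{n\ge1}F_n$, with $E$ negligible on each $F_n$, and let $0<\eta<1/2$.
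Put $K_0=\emptyset$, $K_n=F_1\cup\dots\cup F_n$ and $A_n=(E\cap F_n)\setminus K_{n-1}$. The set $A_n$ is of type $G_{\delta\sigma}$. By
Theorem~\ref{relative}, there is $g_n\in\mathcal H(K_n)$ with $\Div(g_n)=A_n$, and we may assume that $|g_n|\le2^{-n}\eta$.
Lemma~\ref{discrete} gives a Blaschke product $B_n$, analytic across $\T\setminus K_n$, such that
\[
B_n=e^{ig_n+q_n}\quad\text{on }\big(\widehat K_n\cup\{|z|\le1-1/n\}\big)\cap\D,\qquad |q_n|\le2^{-n}\eta .
\]
The product $B=\prod_nB_n$ converges locally uniformly and $B(0)\ne0$, so it is a Blaschke product.

Let $\zeta\in\T$, and let $k$ be the first index such that $\zeta\in F_k$. The factors $B_n$, $n<k$, are analytic at $\zeta$, with
modulus $1$ there. On the radius, the product of the other factors is the exponential of $\sum_{n\ge k}(ig_n+q_n)$. This series
converges uniformly, its sum is bounded by $2\eta<1$, and all its terms have a limit at $\zeta$, except perhaps $ig_k$. Hence
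$\zeta\in\Div(B)$ if and only if $\zeta\in A_k$, that is, if and only if $\zeta\in E$. Finally, $\osc B\le2(e^{2\eta}-1)$. \qed
\medskip

\noindent{\bf Proof of Theorem~\ref{cantor}.} If $F$ contains an arc, we apply Corollary~\ref{nodense}. If not, let $A_0$ be the
set of the initial points, for the positive orientation, of the arcs complementary to $F$. It is countable and dense in $F$, and
$\gamma_F^{+1}(A_0)=0$ by Proposition~\ref{point}. By definition of the capacity, there is a $G_\delta$ set $A$ with
$A_0\subseteq A\subseteq F$ and $\gamma_F^{+1}(A)=0$.

Let $g$ be given by Lemma~\ref{staircase}, with $K=\emptyset$ and $s_n=1$ for all $n$. The function $e^{ig}$ has radial limits outside
$A$. On a radius ending in $A$, its modulus is at least $e^{-2}$ and its argument is unbounded, so it has no limit. By
Lemma~\ref{discrete}, with $K=F$ and $X=\widehat F$, there is a Blaschke product $B$ with $\Div(B)=A$. \qed
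\medskip

\noindent{\bf Proof of Lemma~\ref{discrete}.} Let $v=\Im g^*$. Write $\T\setminus K$ as a locally finite union of non-overlapping closed
arcs $I_j$, so that $ig=i\Re g(0)-\sum_jS(v\ind_{I_j})$. Fix $j$ and put $\mu=\int_{I_j}v\,dm$. If $\mu=0$, take $B_j=1$. Otherwise, cut
$I_j$ into $N$ arcs with the same mass for $v\,dm$, pick a point $\xi_l$ in each of them, and set
\[
r=1-\frac\mu N,\qquad B_j(z)=\prod_{l=1}^N\frac{r-\bar\xi_lz}{1-r\bar\xi_lz}\,.
\]
Since $X$ is at a positive distance from $I_j$, we have, uniformly in $z\in X$ and $\xi\in I_j$:
\[
\log\frac{r-\bar\xi z}{1-r\bar\xi z}=-(1-r)\,\frac{\xi+z}{\xi-z}+O\big((1-r)^2\big).
\]
The measures $(\mu/N)\sum_l\delta_{\xi_l}$ tend weakly to $v\ind_{I_j}dm$ as $N\to\infty$. So, for large $N$, we have $r>1-1/j$, and the
continuous function $q_j=\log B_j+S(v\ind_{I_j})$ satisfies $|q_j|\le2^{-j}\eta$ on $X$. As $\prod_jB_j(0)>0$, the function
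$B=e^{i\Re g(0)}\prod_jB_j$ is a Blaschke product. Its zeros accumulate only on $K$, and $B=e^{ig+q}$ on $X\cap\D$, with $q=\sum_jq_j$.
\qed
\medskip

\noindent{\bf Remarks.} 1) The metric condition in Theorem~\ref{criterion} cannot be replaced by a topological one, even for countable
sets. Construct a Cantor set $C\subseteq[0,1]$ by removing, at step $n$, an open interval of length $4^{-n}$ from the middle of each
remaining interval. Let $E$ be the set of the points $e^{i\tau}$, where $\tau$ is an endpoint of one of the removed intervals. The intervals
left after step $n$ have length greater than $2^{-n-1}$, and the part of each of them which is removed later has length $4^{-n}/2$. Hence,
for $F=e^{iC}$, the integral \eqref{dini} converges on one side of each point of $E$. So $E$ is negligible on no portion of $F$, and it is
not the divergence set of an inner function. But its image by a homeomorphism of $\T$ which maps $F$ onto a null set is the divergence set
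of a Blaschke product.
\smallskip

2) Our results decide the question for all the $F_{\sigma\delta}$ sets which are dense in an arc, for all the subsets of $F_\sigma$ null sets,
and for all the sets satisfying condition $(c)$. We do not know a criterion in the remaining cases, for instance for an arbitrary nowhere
dense $G_\delta$ null set.

\begin{thebibliography}{99}

\bibitem{BCP} C.~L. Belna, P.~Colwell and G.~Piranian, The radial behavior of Blaschke products,
Proc. Amer. Math. Soc. 93 (1985), 267--271.

\bibitem{Ber} R.~D. Berman, The sets of fixed radial limit value for inner functions,
Illinois J. Math. 29 (1985), 191--219.

\bibitem{CL} E.~F. Collingwood and A.~J. Lohwater, The theory of cluster sets,
Cambridge University Press (1966).

\bibitem{Dan} A.~A. Danielyan, Rubel's problem on bounded analytic functions,
Ann. Acad. Sci. Fenn. Math. 41 (2016), 813--816.

\bibitem{DP} A.~Danielyan and S.~Pasias, On a boundary property of Blaschke products, arXiv:2110.10297.

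\bibitem{Fan} K.~Fan, Minimax theorems, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.

\bibitem{Gar} J.~B. Garnett, Bounded analytic functions, Academic Press (1981).

\bibitem{Gva} M.~Gvaradze, On the two questions of Lohwater and Piranian,
Georgian Math. J. 3 (1996), 447--456.

\bibitem{Kec} A.~S. Kechris, Classical descriptive set theory, Springer (1995).

\bibitem{Kol} S.~V. Kolesnikov, On sets of nonexistence of radial limits of bounded analytic functions,
Mat. Sb. 185, no.~4 (1994), 91--100.

\bibitem{LLQR} P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza, Some revisited results
about composition operators on Hardy spaces, arXiv:1001.3328.

\bibitem{LP} A.~J. Lohwater and G.~Piranian, The boundary behavior of functions analytic in a disk,
Ann. Acad. Sci. Fenn. Ser. A I 239 (1957).

\bibitem{Nic} A.~Nicolau, Blaschke products with prescribed radial limits,
Bull. London Math. Soc. 23 (1991), 249--255.

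\bibitem{Pas} S.~Pasias, On the boundary behavior of bounded analytic functions in the unit disc,
arXiv:2305.10870.

\bibitem{Pol} A.~G. Poltoratski, Boundary behavior of pseudocontinuable functions,
Algebra i Analiz 5 (1993), 189--210.

\bibitem{Roh} S.~Rohde, On functions in the little Bloch space and inner functions,
Trans. Amer. Math. Soc. 348 (1996), 2519--2531.

\bibitem{RdF} J.~L. Rubio de Francia, Factorization theory and $A_p$ weights,
Amer. J. Math. 106 (1984), 533--547.

\end{thebibliography}

\end{document}
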